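\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\title{Rank Bounds for Yang--Mills Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on a closed Riemannian four-manifold with finite fundamental group, every Yang--Mills connection is the sum of a flat connection and one whose rank is at most a constant times the energy. The constant depends only on the metric, and no self-duality is assumed. The main tool is an eigenvalue estimate which also bounds the Morse index and nullity, with optimal dependence on the structure group. In dimension $n>4$ the rank is bounded by the $L^{n/2}$-energy, and for even $n$ this exponent cannot be lowered.
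\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{AHS78}, Atiyah, Hitchin and Singer showed that an irreducible $SU(r)$-instanton on the round four-sphere has charge at least $r/2$. In other words, its energy bounds its rank. Here we prove such a bound for all solutions of the second order Yang--Mills equation, on any closed four-manifold with finite fundamental group and for any metric.

Let $X$ be a closed connected Riemannian manifold, and let $A$ be a smooth unitary connection on a Hermitian vector bundle $E$ over $X$, with curvature $F$. Its energy is
\[
\YM(A)=\int_X|F|^2,\qquad |F|^2=\sum_{i<j}\tr(F_{ij}^*F_{ij}),
\]
where the indices refer to an orthonormal frame. The critical points of the energy are the Yang--Mills connections. They are the solutions of $d_A^*F=0$. In dimension four these include the instantons, whose curvature is self-dual or anti-self-dual. An $SU(r)$-instanton of charge $k$ has energy $8\pi^2k$.

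The classical lower bounds that grow with the rank come from index formulas. If the obstruction space of an irreducible instanton vanishes, then the expected dimension of the moduli space is non-negative, and this forces the charge to be at least linear in $r$. The same computation, applied to $\chi(E,E)$, improves Bogomolov's inequality for stable bundles on $\PP^2$ \cite{DLP85} and on K3 surfaces \cite{Muk87}. Douglas, Reinbacher and Yau \cite{DRY06} conjectured a linear bound on all simply connected surfaces with ample or trivial canonical bundle, although their precise inequality is false \cite{CMR07}.

One can ask for such a bound with no complex structure and no first order equation. Yang--Mills connections that are not instantons exist already on $S^4$ \cite{SSU89}. Their deformation operator is self-adjoint, so its Fredholm index gives no information. To our knowledge, the lower bounds available for their energy on a general manifold are gap theorems such as \cite{Fee17}. These give a positive constant for each structure group, but no growth with the rank. Our main theorem gives linear growth.

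\begin{thm}\label{thm:main}
Let $X$ be a closed connected Riemannian four-manifold with finite fundamental group. There is a constant $C$, depending only on $X$, with the following property. For any Yang--Mills connection $A$ on a Hermitian bundle $E$ of any rank, there is a parallel orthogonal splitting $E=E^\flat\oplus E'$ such that $A$ is flat on $E^\flat$ and
\[
\rk E'\le C\,\YM(A).
\]
\end{thm}

The linear dependence is optimal, and the theorem fails on the four-torus (see Section \ref{sec:examples}). It follows that, up to flat summands, the Yang--Mills connections of bounded energy and arbitrary rank all live on bundles of bounded rank.

There is a uniform statement for all structure groups. Let $G$ be a compact connected Lie group with simple Lie algebra and dual Coxeter number $h^\vee$. We measure the curvature of a $G$-connection by the Killing form divided by $-2h^\vee$. For $SU(r)$ this is the norm used above.

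\begin{cor}\label{cor:groups}
Let $X$ be a closed simply connected Riemannian four-manifold. There is a constant $c>0$, depending only on $X$, such that every Yang--Mills $G$-connection $A$ with finite stabilizer satisfies
\[
\YM(A)\ge c\,\frac{\dim G}{h^\vee}\ge c\,\rk G .
\]
\end{cor}

For instantons this is, up to the constant, the non-negativity of the expected dimension. It holds for every metric, whether or not the instanton is obstructed.

In place of an index formula, we compare two eigenvalue counts. If $X$ is simply connected and the energy is small relative to the rank $r$, then almost $r$ sections of $E$ are almost parallel (Section \ref{sec:frames}). By the Yang--Mills equation, the derivative of an eigensection is an eigenform of the Jacobi operator with the same eigenvalue. But the Jacobi operator has few small eigenvalues (Theorem \ref{thm:jacobi}). So most of these derivatives vanish, and the sections are parallel. A related principle is used for harmonic maps to spheres, whose coordinates lie in the kernel of a Schr\"odinger operator; see \cite{KS24}.

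The estimate for the Jacobi operator also bounds the Morse index $\ind(A)$ and the nullity $\nul(A)$, both taken modulo gauge transformations.

\begin{thm}\label{thm:index}
Let $X$ be as in Theorem \ref{thm:main}. There is a constant $C$, depending only on $X$, such that every Yang--Mills $G$-connection satisfies
\[
\ind(A)+\nul(A)\le C\,h^\vee\,\YM(A).
\]
\end{thm}

The closest earlier result is due to Gursky, Kelleher and Streets \cite{GKS20}, who also use a Cwikel--Lieb--Rozenblum inequality. Their bound has explicit conformally invariant constants. It assumes a positive Yamabe invariant and carries the factor $\dim G$. The factor $h^\vee$ is optimal, since an irreducible instanton of charge $k$ on $S^4$ has nullity at least $4h^\vee k-\dim G$ by \cite{AHS78}.

We will in fact prove Theorem \ref{thm:main} in every dimension $n$, with $\int|F|^{n/2}$ in place of the energy when $n>4$. The precise statement is Theorem \ref{thm:general}. For $n>4$ we do not obtain a bound in terms of $\YM(A)$ itself, and Proposition \ref{prop:kernel} shows that a linear one is false in general. We also do not determine the best constants.

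\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$X$ & closed connected Riemannian manifold of dimension $n\ge2$\\
$p$ & fixed real number with $p\ge\max\{2,n/2\}$\\
$E$, $A$, $r$ & Hermitian bundle, unitary connection, rank of $E$\\
$\nabla$ & covariant derivative given by $A$ and the Levi-Civita connection\\
$|\cdot|$ & pointwise norm; for linear maps, the Hilbert--Schmidt norm\\
$(\cdot,\cdot)$, $\|\cdot\|$ & $L^2$ inner product and norm\\
$\|R\|_{\HS}$ & Hilbert--Schmidt norm of an operator $R$ on $L^2$\\
$N(T,\lambda)$ & number of eigenvalues $\le\lambda$ of $T$, with multiplicity\\
$C$, $C_i$, $c$ & positive constants depending only on $X$ and $p$,\\
& and never on $E$, $A$ or $r$
\end{tabular}
\end{center}

\section{Background on Yang--Mills connections}\label{sec:background}

Let $W=(\sum_{i<j}F_{ij}^*F_{ij})^{1/2}$. This is a non-negative endomorphism of $E$, independent of the orthonormal frame. We set
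\[
\YM_p(A)=\int_X\tr W^p.
\]
Then $\YM_2=\YM$ and $\YM_p(A)\le\int_X|F|^p$.

The curvature acts on $E$-valued one-forms by the Hermitian endomorphism
\[
(\FF a)_j=\sum_iF_{ij}a_i .
\]
We write $M=(\FF^2)^{1/2}$, so that $-M\le\FF\le M$. Since $F_{ij}^*F_{ij}\le W^2$, the Schatten $p$-norm of each block $F_{ij}$ is at most that of $W$. The triangle inequality for this norm gives
\begin{equation}\label{eq:M}
\int_X\tr M^p\le C\,\YM_p(A).
\end{equation}

Let $\Delta=d_A^*d_A$ be the Laplacian on sections of $E$. On $E$-valued one-forms we use the operators
\[
D=(d_A,d_A^*),\qquad L=D^*D+\FF=d_A^*d_A+d_Ad_A^*+\FF .
\]
We call $L$ the \emph{Jacobi operator}. On the adjoint bundle it gives the second variation of the energy. The Weitzenb\"ock formula reads
\begin{equation}\label{eq:weitz}
D^*D=\nabla^*\nabla+\Ric+\FF .
\end{equation}
We refer to \cite{BL81} for these two facts.

The Yang--Mills equation enters the proof of the main theorem only through the next lemma. For the adjoint bundle it is the familiar consequence of gauge invariance.

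\begin{lem}\label{lem:intertwine}
If $A$ is Yang--Mills, then $L\,d_As=d_A\Delta s$ for every section $s$ of $E$. If in addition $E$ has no non-zero parallel section, then $N(\Delta,\lambda)\le N(L,\lambda)$ for all $\lambda$.
\end{lem}

\begin{proof}
We have $d_Ad_As=Fs$ and
\[
\bigl(d_A^*(Fs)\bigr)_j=-\sum_i(\nabla_iF)_{ij}\,s-\sum_iF_{ij}\nabla_is=(d_A^*F)_j\,s-(\FF d_As)_j .
\]
Hence $(d_A^*d_A+\FF)d_As=0$, which is the first claim. If there are no non-zero parallel sections, then $d_A$ maps each eigenspace of $\Delta$ injectively into the eigenspace of $L$ with the same eigenvalue.
\end{proof}

Estimates that are uniform in the rank will come from Kato's inequality, in the following form.

\begin{thm}[\cite{HSU80}]\label{thm:kato}
Let $V$ be a Hermitian bundle on $X$ with a unitary connection. For all $t>0$ and $x,y\in X$, the operator norm of the heat kernel $e^{-t\nabla^*\nabla}(x,y)\colon V_y\to V_x$ is at most the scalar heat kernel of $X$ at $(t,x,y)$. In particular, it is at most $Ct^{-n/2}$ for $t\le1$.
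\end{thm}

We need a Cwikel--Lieb--Rozenblum inequality for matrix potentials. In Euclidean space it is due to Hundertmark \cite{Hun02}. The proof below is the one of Frank \cite{Fra14}, which builds on Rumin \cite{Rum10}. We include it to show that the constant is independent of the bundle and the connection.

\begin{prop}\label{prop:clr}
Let $V$ be a Hermitian bundle with a unitary connection, let $H=\nabla^*\nabla+1$, and let $B$ be a continuous non-negative Hermitian endomorphism of $V$. Let $Z$ be a finite-dimensional space of smooth sections such that $(Ha,a)\le(Ba,a)$ for all $a\in Z$. Then
\[
\dim Z\le C\int_X\tr B^p .
\]
\end{prop}

\begin{proof}
Let $\psi_k$ be an orthonormal basis of eigensections of $H$, with eigenvalues $\mu_k\ge1$. Fix $x\in X$ and a unit vector $v\in V_x$. For $\tau\ge1$, Theorem \ref{thm:kato} with $t=1/\tau$ gives
\[
\sum_{\mu_k\le\tau}|\langle\psi_k(x),v\rangle|^2\le e\,\langle e^{-H/\tau}(x,x)v,v\rangle\le C\tau^{n/2}\le C\tau^p .
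\]
For $\tau<1$ the sum is empty. Splitting into dyadic ranges and using $p>1$, we get
\begin{equation}\label{eq:density}
\sum_{\mu_k\le\tau}\mu_k^{-1}|\langle\psi_k(x),v\rangle|^2\le C_0\tau^{p-1}\qquad\text{for all }\tau>0 .
\end{equation}

Write $a=a^{\le\tau}+a^{>\tau}$ for the spectral decomposition at $\tau$. The left hand side of \eqref{eq:density} is the squared norm of the functional $a\mapsto\langle a^{\le\tau}(x),v\rangle$ for the inner product $(H\cdot,\cdot)$. Let $a_1,\dots,a_m$ be a basis of $Z$ that is orthonormal for this inner product. By Bessel's inequality,
\[
\sum_l|\langle a_l^{\le\tau}(x),v\rangle|^2\le C_0\tau^{p-1}.
\]

Let $\Gamma(x)=\sum_la_l(x)\otimes a_l(x)^*$, a non-negative endomorphism of $V_x$. Take $v$ to be an eigenvector, with eigenvalue $g=\sum_l|\langle a_l(x),v\rangle|^2$. Whenever $C_0\tau^{p-1}\le g/4$, the triangle inequality in $\C^m$ gives $\sum_l|\langle a_l^{>\tau}(x),v\rangle|^2\ge g/4$. With $q=p/(p-1)$, it follows that
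\[
\int_0^\infty\sum_l|\langle a_l^{>\tau}(x),v\rangle|^2\,d\tau\ge c\,g^q .
\]
Sum this over an orthonormal eigenbasis of $\Gamma(x)$ and integrate over $X$. Since $\int_0^\infty\|a^{>\tau}\|^2d\tau=(Ha,a)$, we obtain $m\ge c\int_X\tr\Gamma^q$. The hypothesis and H\"older's inequality now give
\[
m\le\sum_l(Ba_l,a_l)=\int_X\tr(B\Gamma)\le\Bigl(\int_X\tr B^p\Bigr)^{1/p}(m/c)^{1/q},
\]
and the claim follows.
\end{proof}

\section{Approximate frames}\label{sec:frames}

In this section $X$ is simply connected and $A$ is any unitary connection. We show that $E$ is trivial up to an error controlled by the energy. The energy is not assumed to be small.

\begin{thm}\label{thm:frame}
There is a smooth bundle map $u\colon X\times\C^r\to E$, of operator norm at most $1$ at each point, such that
\[
\int_X|\nabla u|^2+\int_X\tr(1-u^*u)\le C\,\YM(A).
\]
\end{thm}

As in \cite{Uhl82}, we patch local gauges. We use radial gauges, whose estimates do not involve the rank. Their transition functions are close to constants in $L^2$, and these constants can be made close to $1$ because $X$ is simply connected. We do this in two lemmas.

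\begin{lem}\label{lem:radial}
Fix a geodesic ball $U\subset X$ of radius smaller than the injectivity radius. There is a smooth unitary frame $e\colon U\times\C^r\to E|_U$ with $\int_U|\nabla e|^2\le C_U\int_U|F|^2$, where $C_U$ depends only on $U$.
\end{lem}

\begin{proof}
We use normal coordinates to view $U$ as a Euclidean ball. The Euclidean and Riemannian metrics are comparable on it. For $z\in U$, let $e_z$ be obtained from a unitary frame of $E_z$ by parallel transport along straight segments. In this frame the connection form at $y$ is $\int_0^1t\,F_{z+t(y-z)}(y-z,\cdot)\,dt$. Hence
\[
|\nabla e_z(y)|^2\le C_U\int_0^1|F|^2\bigl((1-t)z+ty\bigr)\,dt .
\]
Integrate over $(y,z)\in U\times U$. For $t\ge1/2$ integrate first in $y$, and for $t\le1/2$ first in $z$. In both cases the change of variables costs a factor of at most $2^n$. So the claimed inequality holds on average over $z$, and therefore for some $z$.
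\end{proof}

\begin{lem}\label{lem:cocycle}
Fix a finite simply connected simplicial complex $Y$. Suppose that matrices $c_{ij}=c_{ji}^{-1}\in U(r)$ are given for the oriented edges of $Y$, and that $|c_{ij}c_{jk}c_{ki}-1|\le\varepsilon$ for all triangles. Then there are $b_i\in U(r)$, indexed by the vertices, such that $|b_ic_{ij}b_j^{-1}-1|\le C_Y\varepsilon$ for all edges. The constant $C_Y$ depends only on $Y$.
\end{lem}

\begin{proof}
Fix a rooted spanning tree, and choose the $b_i$ so that $c'_{ij}=b_ic_{ij}b_j^{-1}$ equals $1$ on its edges. Any other edge $ij$ closes up through the tree to a loop at the root, along which the product of the $c'$ is $c'_{ij}$. In the fundamental group of the one-skeleton, this loop is a product of conjugates of boundaries of triangles. The number of factors can be bounded in terms of $Y$. The function $g\mapsto|g-1|$ on $U(r)$ is subadditive and invariant under conjugation, which gives the claim.
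\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Fix a finite cover of $X$ by geodesically convex balls $B_i$ of the same radius $\delta$, with $5\delta$ smaller than the injectivity radius. Fix also a subordinate partition of unity $\varphi_i$. The nerve $Y$ of the cover is homotopy equivalent to $X$, so it is simply connected. Lemma \ref{lem:radial} gives unitary frames $e_i$ on the concentric balls $5B_i$ with $\int_{5B_i}|\nabla e_i|^2\le C\,\YM(A)$.

Let $i<j$ and $B_i\cap B_j\neq\emptyset$. Then $3B_i\subset5B_j$, and the map $g=e_i^{-1}e_j\colon3B_i\to U(r)$ satisfies $|dg|\le|\nabla e_i|+|\nabla e_j|$. The Poincar\'e inequality, applied to each matrix entry, gives
\[
\int_{3B_i}\int_{3B_i}|g(y)-g(z)|^2\,dy\,dz\le C\,\YM(A).
\]
So for a suitable $z$, the unitary matrix $c_{ij}=g(z)$ satisfies
\begin{equation}\label{eq:transition}
\int_{B_i\cap B_j}|e_j-e_ic_{ij}|^2\le C\,\YM(A).
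\end{equation}
With $c_{ji}=c_{ij}^{-1}$, this holds for $i>j$ as well. Restricting \eqref{eq:transition} to the non-empty triple intersections, which are finitely many fixed open sets, we get $|c_{ij}c_{jk}c_{ki}-1|^2\le C\,\YM(A)$ for all triangles of $Y$.

Let $b_i$ be as in Lemma \ref{lem:cocycle}, and replace $e_i$ by $e_ib_i^{-1}$. This does not change $|\nabla e_i|$, and \eqref{eq:transition} now gives
\[
\int_{B_i\cap B_j}|e_i-e_j|^2\le C\,\YM(A).
\]
Define $u=\sum_i\varphi_ie_i$. It is a convex combination of unitary maps, so its operator norm is at most $1$. On $B_j$ we have
\[
\nabla u=\sum_i\varphi_i\nabla e_i+\sum_id\varphi_i\otimes(e_i-e_j).
\]
Moreover, since $|e_i|^2=r$,
\[
\tr(1-u^*u)=r-|u|^2=\frac12\sum_{i,j}\varphi_i\varphi_j|e_i-e_j|^2 .
\]
The two estimates follow by integration.
\end{proof}

\begin{cor}\label{cor:sections}
For $0<\lambda\le1$ we have $N(\Delta,\lambda)\ge r-C\lambda^{-1}\YM(A)$.
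\end{cor}

\begin{proof}
Consider the non-negative Hermitian form on $\C^r$ given by
\[
Q(v)=\frac1{\vol X}\int_X\Bigl(|v|^2-|uv|^2+\lambda^{-1}|\nabla(uv)|^2\Bigr).
\]
By Theorem \ref{thm:frame}, its trace is at most $C\lambda^{-1}\YM(A)$. There is a subspace of codimension at most $2\tr Q$ on which $Q(v)\le|v|^2/2$. For $v$ in this subspace,
\[
\lambda^{-1}\|\nabla(uv)\|^2\le\tfrac12\vol(X)|v|^2\le\|uv\|^2 .
\]
Thus $v\mapsto uv$ is injective on it, and the min-max principle applies.
\end{proof}

\section{Small eigenvalues of the Jacobi operator}\label{sec:jacobi}

We keep the assumptions of Section \ref{sec:frames} and the map $u$ of Theorem \ref{thm:frame}. The goal of this section is the following estimate, in which the rank does not appear.

\begin{thm}\label{thm:jacobi}
There is a constant $\lambda_0\in(0,1]$, depending only on $X$, such that
\[
N(L,\lambda_0)\le C\bigl(\YM(A)+\YM_p(A)\bigr).
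\]
\end{thm}

For the trivial connection, $L$ is the Hodge Laplacian, which is positive because $H^1(X,\R)=0$. We use $u$ to transfer this to $E$. Since $\nabla u$ is controlled only in $L^2$, we first smooth the forms at a fixed scale. The resulting error is then a Hilbert--Schmidt operator.

Let $\rho>0$ be smaller than half the injectivity radius. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. Set
\[
k(x,y)=\frac{\chi(d(x,y)/\rho)}{\int_X\chi(d(x,z)/\rho)\,dz}.
\]
This is a smooth kernel with $\int k(x,y)\,dy=1$ and $0\le k\le C\rho^{-n}$. For $d(x,y)<\rho$, let $\gamma_{xy}\colon[0,1]\to X$ be the shortest geodesic from $x$ to $y$. Let $T_{xy}$ and $P_{xy}$ be the parallel transports along it, from $y$ to $x$, in $T^*X$ and in $E$. For an $E$-valued one-form $a$ we define
\[
(Sa)(x)=\int_Xk(x,y)\,(T_{xy}\otimes P_{xy})\,a(y)\,dy .
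\]
In the next two lemmas, constants that may depend on $\rho$ are written $C_\rho$.

\begin{lem}\label{lem:smoothing}
For every non-negative continuous function $f$ on $X$,
\begin{equation}\label{eq:segment}
\iint k(x,y)\int_0^1f(\gamma_{xy}(t))\,dt\,dy\,dx\le C_1\int_Xf .
\end{equation}
Moreover, $\|a-Sa\|^2\le C_1\rho^2\|\nabla a\|^2$ for every smooth $a$.
\end{lem}

\begin{proof}
Substitute $y=\exp_xv$ with $|v|<\rho$. The Jacobian is bounded, and the geodesic flow preserves the Liouville measure on $\{|v|<\rho\}\subset TX$. Together with $k\le C\rho^{-n}$, this gives \eqref{eq:segment}. For the second claim, note that
\[
|a(x)-(T_{xy}\otimes P_{xy})a(y)|^2\le\rho^2\int_0^1|\nabla a|^2(\gamma_{xy}(t))\,dt,
\]
and apply Jensen's inequality and \eqref{eq:segment}.
\end{proof}

\begin{lem}\label{lem:parametrix}
There is an operator $R$ on $L^2(T^*X\otimes E)$ with $\|R\|_{\HS}^2\le C_\rho\YM(A)$ such that, for every smooth $a$,
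\[
\|Sa\|\le C_\rho\|Da\|+\|Ra\| .
\]
\end{lem}

\begin{proof}
Let $S_0$ and $D_0$ be the operators $S$ and $D$ for the trivial line bundle with its trivial connection. Since $H^1(X,\R)=0$, the Hodge Laplacian $D_0^*D_0$ is invertible. Therefore
\[
S_0=KD_0,\qquad\text{where }K=S_0(D_0^*D_0)^{-1}D_0^* .
\]
As $S_0$ has a smooth kernel, so does $K$. We let these operators act componentwise on $\C^r$-valued forms. This changes neither their operator norms nor the pointwise operator norms of their kernels.

The operator $R_1=S-uS_0u^*$ has kernel $k(x,y)\,T_{xy}\otimes\bigl(P_{xy}-u(x)u(y)^*\bigr)$, and
\[
P_{xy}-u(x)u(y)^*=P_{xy}\bigl(1-u(y)u(y)^*\bigr)+\bigl(P_{xy}u(y)-u(x)\bigr)u(y)^* .
\]
Since $0\le1-uu^*\le1$, we have $|1-uu^*|^2\le\tr(1-uu^*)=\tr(1-u^*u)$. Hence
\[
|P_{xy}-u(x)u(y)^*|^2\le2\tr(1-u^*u)(y)+2\rho^2\int_0^1|\nabla u|^2(\gamma_{xy}(t))\,dt .
\]
By \eqref{eq:segment} and Theorem \ref{thm:frame}, we get $\|R_1\|_{\HS}^2\le C_\rho\YM(A)$.

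The Leibniz rule gives $D_0(u^*a)=u^*Da+\Theta a$, where $\Theta$ is a bundle map with $|\Theta|\le C|\nabla u|$. The operator $R_2=uK\Theta$ has kernel $u(x)K(x,y)\Theta(y)$, whose Hilbert--Schmidt norm is at most $C_\rho|\nabla u(y)|$. So $\|R_2\|_{\HS}^2\le C_\rho\YM(A)$ as well. Finally,
\[
Sa=uKD_0(u^*a)+R_1a=uKu^*Da+(R_1+R_2)a,
\]
and the operator norm of $uKu^*$ is at most that of $K$. We take $R=R_1+R_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
Choose $\kappa>0$ with $\Ric\ge-\kappa$. By \eqref{eq:weitz} and the two lemmas,
\begin{align*}
\|\nabla a\|^2&\le\|Da\|^2+\kappa\|a\|^2+(Ma,a),\\
\|a\|^2&\le3C_1\rho^2\|\nabla a\|^2+C_\rho\|Da\|^2+3\|Ra\|^2 .
\end{align*}
We now fix $\rho$, depending only on $X$, so that $3C_1\rho^2\kappa\le1/2$. Let $H=\nabla^*\nabla+1$. Combining the two inequalities gives
\[
(Ha,a)\le C_2\bigl(\|Da\|^2+(Ma,a)+\|Ra\|^2\bigr),
\]
where we may assume $C_2\ge1$. Since $\|Da\|^2=(La,a)-(\FF a,a)$, it follows that
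\begin{equation}\label{eq:coercive}
(Ha,a)\le C_2(La,a)+2C_2(Ma,a)+C_2\|Ra\|^2 .
\end{equation}

Set $\lambda_0=1/(4C_2)$, and let $Z$ be the span of the eigenforms of $L$ with eigenvalue at most $\lambda_0$. The operator $R^*R$ has at most $\lambda_0^{-1}\|R\|_{\HS}^2\le C\,\YM(A)$ eigenvalues greater than $\lambda_0$. Let $Z'\subset Z$ be the subspace orthogonal to the corresponding eigenvectors. Its codimension in $Z$ is at most $C\,\YM(A)$.

For $a\in Z'$, the first and third terms on the right of \eqref{eq:coercive} are each at most $\|a\|^2/4\le(Ha,a)/4$. So $(Ha,a)\le4C_2(Ma,a)$ on $Z'$. Proposition \ref{prop:clr} for $V=T^*X\otimes E$, together with \eqref{eq:M}, gives $\dim Z'\le C\,\YM_p(A)$.
\end{proof}

\section{The main theorem}\label{sec:main}

Theorem \ref{thm:main} is the case $n=4$, $p=2$ of the following statement.

\begin{thm}\label{thm:general}
Let $X$ be a closed connected Riemannian $n$-manifold with finite fundamental group, and let $p\ge\max\{2,n/2\}$. There is a constant $C$, depending only on $X$ and $p$, such that every Hermitian bundle $E$ with a Yang--Mills connection $A$ has a parallel orthogonal splitting $E=E^\flat\oplus E'$ with $A$ flat on $E^\flat$ and
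\[
\rk E'\le C\,\YM_p(A)\le C\int_X|F|^p .
\]
\end{thm}

We first treat simply connected manifolds and then pass to finite covers. The statements on principal bundles follow by taking $E$ to be the adjoint bundle.

\subsection{Proof of Theorem \ref{thm:general}: the simply connected case}

Let $E^\flat$ be the subbundle spanned by the parallel sections, and let $E'$ be its orthogonal complement. Both are parallel. The connection on $E'$ is Yang--Mills, has the same $\YM_p$ as $A$, and has no non-zero parallel section. So we may assume $E=E'$.

By Corollary \ref{cor:sections}, Lemma \ref{lem:intertwine} and Theorem \ref{thm:jacobi},
\[
r-C\lambda_0^{-1}\YM(A)\le N(\Delta,\lambda_0)\le N(L,\lambda_0)\le C\bigl(\YM(A)+\YM_p(A)\bigr).
\]
Thus $r\le C_3\bigl(\YM(A)+\YM_p(A)\bigr)$. For $\varepsilon>0$ and $w\ge0$ we have $w^2\le\varepsilon^2+\varepsilon^{2-p}w^p$. Applying this to the eigenvalues of $W$ gives
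\[
\YM(A)\le\varepsilon^2r\vol(X)+\varepsilon^{2-p}\YM_p(A).
\]
Choosing $\varepsilon$ with $C_3\varepsilon^2\vol(X)=1/2$, we obtain $r\le C\,\YM_p(A)$. \qed

\subsection{Proof of Theorem \ref{thm:general}: the general case}

Let $\pi\colon\widetilde X\to X$ be the universal cover. It is closed, $\pi^*A$ is Yang--Mills, and $\YM_p(\pi^*A)=|\pi_1(X)|\YM_p(A)$. The subbundle of $\pi^*E$ spanned by the parallel sections is invariant under deck transformations. So it descends to a parallel flat subbundle $E^\flat\subset E$. The previous case bounds the rank of its orthogonal complement. \qed

\subsection{Principal bundles}

Let $n=4$ and $p=2$. Let $A$ be a Yang--Mills connection on a principal $G$-bundle $P$. The induced connection $A_{\ad}$ on $E=\ad(P)\otimes\C$ is Yang--Mills. For $\xi$ in the Lie algebra, $|\ad\xi|^2=-\tr((\ad\xi)^2)=2h^\vee|\xi|^2$. Hence
\[
\YM(A_{\ad})=2h^\vee\YM(A).
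\]

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Since the stabilizer is finite, $E$ has no non-zero parallel section. Since $X$ is simply connected, it has no flat summand either. Theorem \ref{thm:main} gives $\dim G\le2Ch^\vee\YM(A)$. For the second inequality, recall that $\dim G=(h+1)\rk G$, where $h\ge h^\vee$ is the Coxeter number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
On $\ad(P)$-valued one-forms with $d_A^*a=0$, the second variation of the energy is $2(La,a)$. So there is a real space of such forms, of dimension $\ind(A)+\nul(A)$, on which $(La,a)\le0$. We complexify it and pull it back to $\widetilde X$. By the min-max principle, its dimension is at most $N(L,0)$ for the connection $\pi^*A_{\ad}$. By Theorem \ref{thm:jacobi}, this is at most $C\,\YM(A_{\ad})$.
\end{proof}

\section{Details about sharpness}\label{sec:examples}

We finish by checking the order of growth, the assumption on the fundamental group, and the exponent $p$.

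\begin{ex}
By \cite{Tau84}, every closed oriented Riemannian four-manifold carries a non-flat $SU(2)$-instanton. It has no flat summand, because the complement of a flat line subbundle would be its dual. The direct sum of $m$ copies is a Yang--Mills connection without flat summand, whose rank and energy are both proportional to $m$. On $S^4$ there are irreducible examples, namely the $SU(2k)$-instantons of charge $k$ from \cite{AHS78}.
\end{ex}

\begin{ex}
Let $T$ be a flat two-torus and $T'\to T$ a connected cover of degree $r$. Take a line bundle of degree one on $T'$ with a connection of constant curvature. Its direct image has rank $r$, and the curvature is parallel, scalar, and proportional to $1/r$. The pull-back to $T\times T$ is a Yang--Mills connection without flat summand, whose energy is proportional to $1/r$. So Theorem \ref{thm:main} fails on the four-torus.
\end{ex}

\begin{prop}\label{prop:kernel}
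Let $X=\C\PP^m$ with the Fubini--Study metric, where $m\ge2$. For every $d\ge1$ there is a non-flat irreducible Yang--Mills connection $A_d$, on a bundle of rank $\binom{d+m}{m}-1$, with $\YM_p(A_d)\le Cd^p$. In particular, Theorem \ref{thm:general} has the optimal order for $p=m=n/2$, and its conclusion fails for $2\le p<m$.
\end{prop}

In this statement $p\ge2$ is arbitrary.

\begin{proof}
Let $E_d$ be the kernel of the evaluation map $H^0(\OO(d))\otimes\OO\to\OO(d)$. It is a homogeneous bundle, and it is slope stable by \cite{Pao95}. By \cite{UY86} it carries a Hermitian--Einstein metric, unique up to scale. The Chern connection $A_d$ is Yang--Mills and irreducible. It is not flat, because $c_1(E_d)\ne0$. By uniqueness, the function $|F|$ is invariant under $SU(m+1)$, and so it is constant.

Let $h$ be the hyperplane class. Then $c_1(E_d)=-dh$ and $(2c_2-c_1^2)(E_d)=d^2h^2$. The contraction $\Lambda F$ of the curvature with the K\"ahler form is a multiple of the identity, proportional to $d/r$. The Chern--Weil formula gives
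\[
\YM(A_d)=\int_X|\Lambda F|^2+C_4\,(2c_2-c_1^2)(E_d)\cdot h^{m-2}\le Cd^2 .
\]
Since $|F|$ is constant, we get $|F|\le Cd$, and hence $\YM_p(A_d)\le Cd^p$. The rank grows like $d^m/m!$, which gives the last assertion.
\end{proof}

\end{document}
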